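\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.05in]{geometry}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{reduction}[theorem]{Reduction Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\cD}{\overline{\mathbb D}}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\sing}{\operatorname{sing}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[Reduction to the polydisc]{Plurisubharmonicity of envelopes of disc functionals reduces to the polydisc}
\author{Claude}
\date{Autonomous unpublished manuscript}

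\begin{abstract}
Let $H$ be an arbitrary disc functional on an $n$-dimensional complex manifold. We prove that if the pullback of $H$ by every holomorphic submersion from the $(n+1)$-dimensional polydisc has a plurisubharmonic envelope, then so does $H$, and so does its pullback by any holomorphic submersion. The dimension $n+1$ cannot be lowered. In particular, having a plurisubharmonic envelope is a property that reduces to the affine case. This answers a question of L\'arusson and Sigurdsson and removes both the boundedness and the semicontinuity hypothesis from their reduction theorem. The same is true for $\omega$-plurisubharmonic envelopes.
\end{abstract}

\subjclass[2020]{Primary 32U05; secondary 32E30, 32H02}

\maketitle

\section*{Introduction}

Poletsky discovered that important extremal functions of pluripotential theory are envelopes of functionals on analytic discs \cite{P1}; see also \cite{BS}. The hard step in proving such a formula is to show that the envelope is plurisubharmonic. L\'arusson and Sigurdsson studied this problem on manifolds in \cite{LS1}, and Rosay solved it for the Poisson functional on every manifold \cite{R}. Building on Rosay's work, L\'arusson and Sigurdsson then proved a general reduction theorem \cite[Theorem 1.2]{LS2}. It has three hypotheses. The first is that pullbacks of the functional by submersions from domains of holomorphy in affine space have plurisubharmonic envelopes. The second is an upper bound on constant discs. The third is a weak form of upper semicontinuity, which supplies holomorphic families of discs that are nearly extremal on average. They left open whether the first hypothesis suffices.

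We show that it does, and that it is needed for one domain only: the polydisc of dimension $n+1$, where $n$ is the dimension of the manifold. Nothing else is assumed about the functional. The dimension is optimal for every $n$, since testing on all domains in $\C^n$ is not enough. The corresponding statement for upper semicontinuity of envelopes is Lemma 1.1 in \cite{LS2}.

The closest later results that we know of are Magn\'usson's reduction theorems for $\omega$-pluri\-sub\-harmonic envelopes, \cite[Theorem 4.5]{M1} and \cite[Theorem 5.3]{M2}. They retain versions of the two extra hypotheses, which we remove in Section 4. Other work has dealt with particular functionals. For example, Drinovec Drnov\v sek and Forstneri\v c treated the classical ones on locally irreducible complex spaces \cite{DF1,DF2}, and Li, Sun, Wang, and Zhou recently used an $\omega$-plurisubharmonic envelope to construct rational curves \cite{LSWZ}.

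An arbitrary functional may change completely when a disc is perturbed, so discs have to be lifted exactly. We therefore approximate and glue submersions instead of discs, using the fact that on a slightly smaller polydisc, a submersion factors exactly through every nearby one. For the gluing, we follow \cite{R} and \cite{LS2} in passing to affine space through a Stein neighbourhood, which we obtain from a theorem of Poletsky \cite{P2}. There we use the classical approximate solution of the Riemann--Hilbert problem, as in \cite{P1,BS} and \cite[Lemma 3.1]{DF1}. To stay in dimension $n+1$, we let one variable play two roles. The price is that a hyperplane must be removed from each polydisc being glued. In Section 3 we show that, for well chosen polydiscs, this costs arbitrarily little.

Our notation follows \cite{LS2}. The disc of radius $r$ about $0$ in $\C$ is $D_r$, with $\D=D_1$ and $\D^*=\D\setminus\{0\}$, and $\lambda$ is the rotation invariant probability measure on $\T=\partial\D$. The maximum norm is $\|\cdot\|$. Upper semicontinuous functions take values in $[-\infty,+\infty)$, and the constant $-\infty$ counts as plurisubharmonic. All submersions are holomorphic.

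\section{Reduction to the polydisc}

Let $X$ be a complex manifold of dimension $n\geq1$. An \emph{analytic disc} in $X$ is a map $\cD\to X$ that extends holomorphically to a neighbourhood of $\cD$, and $\A_X$ is the set of these. A \emph{disc functional} is any function $H:\A_X\to[-\infty,+\infty]$, and its \emph{envelope} is
\[
EH(x)=\inf\{H(f)\,;\,f\in\A_X,\ f(0)=x\},\qquad x\in X.
\]
The pullback of $H$ by a holomorphic map $\phi:P\to X$ is given by $\phi^*H(f)=H(\phi\circ f)$. We abbreviate $E\phi^*H$ to $E[\phi]$. For every holomorphic map $\gamma$ into $P$,
\begin{equation}\label{mono}
E[\phi]\circ\gamma\leq E[\phi\circ\gamma].
\end{equation}
Equality holds if $\gamma$ is a covering map or the projection $\D\times P\to P$, because discs then lift with any prescribed centre.

\begin{reduction}\label{main}
Let $H$ be a disc functional on an $n$-dimensional complex manifold $X$. Suppose that $E\phi^*H$ is plurisubharmonic for every submersion $\phi:\D^{n+1}\to X$. Then $EH$ is plurisubharmonic. More generally, $E\psi^*H$ is plurisubharmonic for every submersion $\psi$ from a complex manifold $Y$ into $X$.
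\end{reduction}

Two examples put the theorem in perspective. The first shows that $n+1$ cannot be replaced by $n$.

\begin{example}
Let $X=\PP^n$. Let $\mathcal N$ be the set of discs in $X$ that do not lift by any submersion from a domain in $\C^n$. Consider the closed disc $\Delta=\PP^1\setminus\{|z-1|<\frac12\}$ and the map $f(z)=z^2$ from $\Delta$ into a line $\PP^1\subset X$. Suppose $f=\phi\circ g$, where $g$ is holomorphic with values in $\C^n$ and $\phi$ is locally injective. Then $g(z)=g(-z)$ near $0$, and hence on the interior of $\Delta\cap(-\Delta)$, which is connected. The interiors of $\Delta$ and $-\Delta$ cover $\PP^1$, so $g$ extends to $\PP^1$ and is constant, which is absurd. Thus $\mathcal N$ is not empty, and by homogeneity every point of $X$ is the centre of a disc in $\mathcal N$.

Given any function $\chi\leq0$ on $X$, set $H(f)=\chi(f(0))$ for $f\in\mathcal N$ and $H(f)=0$ otherwise. Then $\phi^*H=0$ for every submersion $\phi$ from a domain in $\C^n$, whereas $EH=\chi$. So $EH$ may be smooth without being plurisubharmonic.
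\end{example}

The second example shows that hypotheses (2) and (3) of \cite[Theorem 1.2]{LS2} do not follow from hypothesis (1).

\begin{example}
Let $\gamma$ be a zero-free function on $X=\C$ that equals $\exp\sum_{k\geq1} 2^{-k}x^{k!}$ on $\cD$. Set $H(f)=0$ if $f'(0)/\gamma(f(0))$ is a nonzero rational number, and $H(f)=+\infty$ otherwise. Small affine discs show that $E[\phi]=0$ for every submersion $\phi$. However, $H=+\infty$ on constant discs, so (2) fails. Also, $\T$ is the natural boundary of $\gamma|\D$. By the boundary uniqueness theorem, any holomorphic family of discs $F(\cdot,t)$ with $F(0,t)=t$ therefore has $H(F(\cdot,t))=+\infty$ for almost all $t\in\T$ at which it is defined. So (3) fails as well.
\end{example}

From now until the end of Section 3, we assume the hypothesis of Theorem \ref{main}, fix a submersion $\psi:Y\to X$, and write $u=E[\psi]$. By the cases of equality in \eqref{mono}, $E[\phi]$ is plurisubharmonic whenever $\phi$ is a submersion from a manifold covered by $\D^n$ or $\D^{n+1}$. We will freely use that on a polydisc, holomorphic vector bundles are trivial and surjections between them split.

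\begin{lemma}\label{stable}
Let $P$ be a manifold covered by $\D^n$ or $\D^{n+1}$. Let $\phi_k,\phi:P\to X$ be submersions with $\phi_k\to\phi$ locally uniformly, and let $p_k\to p$ in $P$. Then
\[
\limsup_{k\to\infty}E[\phi_k](p_k)\leq E[\phi](p)<+\infty.
\]
\end{lemma}

\begin{proof}
We may assume that $P=\D^m$, where $m$ is $n$ or $n+1$. Since $E[\phi]$ is plurisubharmonic, $E[\phi](p)<+\infty$. Take $c>E[\phi](p)$. Discs have compact image, so there is a polydisc $P'\Subset P$ containing $p$ with $E[\phi|P'](p)<c$. By upper semicontinuity, $E[\phi|P']<c$ near $p$.

Choose a holomorphic $m\times n$ matrix $\sigma$ on $P$ such that $d\phi_x\circ\sigma(x)$ is invertible for all $x$. We apply the implicit function theorem uniformly on $\overline{P'}$. It gives $\delta>0$ such that for large $k$ and all $x\in P'$, the equation
\[
\phi_k(x+\sigma(x)t)=\phi(x)
\]
has exactly one solution $t=t_k(x)\in D_\delta^n$, and the maps $t_k$ are holomorphic and tend to $0$ uniformly. The maps $\gamma_k(x)=x+\sigma(x)t_k(x)$ thus converge to the identity, so for large $k$ we have $p_k=\gamma_k(q_k)$ with $q_k\to p$. Since $\phi_k\circ\gamma_k=\phi|P'$, \eqref{mono} gives $E[\phi_k](p_k)\leq E[\phi|P'](q_k)<c$ for large $k$.
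\end{proof}

The next lemma is well known; compare \cite[Lemma 2.3]{LS1}.

\begin{lemma}\label{spray}
Let $S$ be a holomorphic map from a neighbourhood of $\cD{}^m$ into $Y$, and let $e_1,\dots,e_k$ be holomorphic sections of $S^*TY$ near $\cD{}^m$. Then there are $r>1$, $\epsilon>0$, and a holomorphic map $F:D_r^m\times D_\epsilon^k\to Y$, $(\xi,b)\mapsto F(\xi,b)$, with $F(\cdot,0)=S$ and $\partial F/\partial b_i(\cdot,0)=e_i$.
\end{lemma}

\begin{proof}
By Siu's theorem that Stein subvarieties have Stein neighbourhoods \cite{S}, the graph of $S$ over a slightly larger polydisc has a Stein neighbourhood in $\C^m\times Y$ in which it is closed. By Theorem B, the sections $e_i$ extend to holomorphic vector fields on this neighbourhood that are tangent to the factor $Y$. Compose their flows for times $b_1,\dots,b_k$, starting on the graph, and project to $Y$.
\end{proof}

Call a holomorphic map $S$ into $Y$ \emph{regular} if $\psi\circ S$ is a submersion. We write points of $\C^{n+1}$ as $\xi=(s,\zeta)$ with $s\in\C$ and $\zeta\in\C^n$. For a regular map $S:\D^{n+1}\to Y$, we remove the hyperplane $s=0$ and define
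\begin{gather*}
v_S(s)=E[\psi\circ S\,|\,\D^*\times\D^n](s,0),\qquad s\in\D^*,\\
V_\rho(S)=\int_\T v_S(\rho s)\,d\lambda(s),\qquad V(S)=\inf_{0<\rho<1}V_\rho(S).
\end{gather*}
The function $v_S$ is subharmonic. By Lemma \ref{stable}, $v_S(s)$ is upper semicontinuous in $(S,s)$, where regular maps carry the topology of locally uniform convergence. By Fatou's lemma, each $V_\rho$ is upper semicontinuous, and hence so is $V$. Also, $V$ does not change if $S(\xi)$ is replaced by $S(a\xi)$ with $a\in\T$.

We call $S$ an \emph{admissible polydisc} with centre $S(0)$ if it is holomorphic and regular in a neighbourhood of $\cD{}^{n+1}$ and $\partial(\psi\circ S)/\partial\zeta$ is invertible at $0$. In that case there is a polydisc $Q$ about $0$ in $\C^n$ on which $\psi\circ S(s,\cdot)$ is a submersion for all small $s$, and
\[
v_S(s)\leq E[\psi\circ S(s,\cdot)\,|\,Q](0).
\]
By Lemma \ref{stable}, $v_S$ is then bounded above near $0$, so it extends subharmonically to $\D$. Hence
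\begin{equation}\label{decrease}
V_\rho(S)\searrow V(S)\quad\text{as }\rho\searrow0,\qquad\text{if $S$ is admissible.}
\end{equation}
A \emph{family} of admissible polydiscs over a compact space $T$ is a continuous map $T\times D_r^{n+1}\to Y$, $(t,\xi)\mapsto S_t(\xi)$, with $r>1$, such that each $S_t$ is holomorphic and admissible. Finally, let
\[
\tilde u(y)=\inf\{V(S)\,;\,S\text{ admissible},\ S(0)=y\},\qquad y\in Y.
\]

The theorem rests on the following two propositions, which are proved in Sections 2 and 3.

\begin{proposition}\label{global}
Let $h\in\A_Y$ be such that $\psi\circ h$ is an immersion on $\cD$, and let $(S_w)_{w\in\T}$ be a family of admissible polydiscs with $S_w(0)=h(w)$. Then
\[
u(h(0))\leq\int_\T V(S_w)\,d\lambda(w).
\]
\end{proposition}

\begin{proposition}\label{local}
We have $\tilde u\leq u$ on $Y$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
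Let $B\subset Y$ be a coordinate ball, identified with a ball in $\C^d$, on which $\psi$ is the projection onto the first $n$ coordinates. For $y\in B$ and small $\epsilon>0$, the map $(s,\zeta)\mapsto y+\epsilon(\zeta,0)$ is admissible, so $\tilde u<+\infty$.

Let $S$ be admissible with centre $y_0$ and $V(S)<c$. Apply Lemma \ref{spray} to a frame of $S^*TY$ and use $y=F(0,b)$ as the parameter. This embeds $S$ in a family $(S_y)$ of admissible polydiscs over a compact neighbourhood of $y_0$, with $S_y(0)=y$ and $V(S_y)<c$. In particular, $\tilde u$ is upper semicontinuous.

We claim that for every affine disc $h(w)=y+wa$ in $B$,
\begin{equation}\label{submean}
u(y)\leq\int_\T\tilde u\circ h\,d\lambda.
\end{equation}
The theorem follows from this. Indeed, the case $a=0$ and Proposition \ref{local} give $u=\tilde u$, so $u$ is upper semicontinuous, and \eqref{submean} becomes the sub-mean value inequality for $u$.

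By Fatou's lemma, it suffices to prove \eqref{submean} for a dense set of vectors $a$, so we may assume that $\psi\circ h$ is an immersion. Let $\chi:\T\to\R$ be continuous with $\chi>\tilde u\circ h$. By the above and compactness, $\T$ can be divided into closed arcs $J_1,\dots,J_m$, $m\geq2$, meeting only at their end points, with families $(S_w^j)_{w\in J_j}$ of admissible polydiscs such that $S_w^j(0)=h(w)$ and $V(S^j_w)<\chi(w)$.

We deform each family, with its centres fixed, to the family $R_w(s,\zeta)=h(w)+\epsilon(\zeta,0)$. The linear maps $A:\C^{n+1}\to\C^d$ for which $\zeta\mapsto\psi(A(0,\zeta))$ is invertible form a connected open set. As $J_j$ is contractible, there is a homotopy $A_{w,t}$, $w\in J_j$, in this set from $dS^j_w(0)$ to the map $(s,\zeta)\mapsto(\zeta,0)$. The deformation has three stages:
\begin{align*}
&S_w^j(t\xi), && 1\geq t\geq\epsilon,\\
&h(w)+t^{-1}\big(S_w^j(t\epsilon\xi)-h(w)\big), && 1\geq t>0,\\
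&h(w)+\epsilon A_{w,t}\,\xi, && 0\leq t\leq1.
\end{align*}
Fix one $\epsilon>0$ so small that the last two stages take place in $B$ for every $j$. All these maps are admissible. They form finitely many compact families, on which $V$ is bounded above.

Now run these deformations on short arcs at both ends of each $J_j$, so as to reach $R_w$ at the end points. We obtain a family $(S_w)_{w\in\T}$ with centres $h(w)$. It has $V(S_w)<\chi(w)$ outside the short arcs, and on them $V(S_w)$ has an upper bound that does not depend on their length. Applying Proposition \ref{global} and letting the lengths tend to $0$, we get $u(y)\leq\int_\T\chi\,d\lambda$. The infimum over $\chi$ gives \eqref{submean}.
\end{proof}

\section{The sub-mean value inequality}

We begin by lifting a disc, together with a whole circle of attached polydiscs, to affine space. We use the following theorem of Poletsky \cite[Theorem 3.1]{P2}.

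\smallskip
\emph{Let $K\subset\C^k$ be a compact set with a basis of Stein neighbourhoods, and let $F:K\to Y$ be continuous. Suppose each point of $K$ has a neighbourhood $U$ such that $F|K\cap\overline U$ is a uniform limit of maps holomorphic near $K\cap\overline U$. Then the graph of $F$ has a basis of Stein neighbourhoods in $\C^k\times Y$.}

\begin{lemma}\label{lift}
Let $h\in\A_Y$, and let $S:\T\times D_r^m\to Y$ be continuous, and holomorphic in the second variable, with $S(w,0)=h(w)$. Let $0<r'<r$. Then there are an open set $W\subset\C^\nu$, a submersion $\pi:W\to Y$, a disc $\tilde h\in\A_W$, and a continuous map $\tilde S:\T\times D_{r'}^m\to W$, holomorphic in the second variable, such that $\pi\circ\tilde h=h$, $\pi\circ\tilde S=S$, and $\tilde S(w,0)=\tilde h(w)$.
\end{lemma}

\begin{proof}
By scaling, we may take $r'=1$. Choose continuous functions $\chi_1,\chi_2:\T\to[0,1]$ with sum $1$, supported in closed arcs $I_1,I_2\neq\T$. Extend them by zero to $\cD$ and consider the compact set
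\[
K=\{(w,\xi,\xi')\in\cD\times\C^m\times\C^m\,;\,\|\xi\|\leq\chi_1(w),\ \|\xi'\|\leq\chi_2(w)\}.
\]
This set is polynomially convex. To see this, take a point outside $K$ with first coordinate $w_0\in\cD$, say with $|\xi_i|>\chi_1(w_0)+\epsilon$ for some $i$ and some $\epsilon>0$. Approximate $1/(\chi_1+\epsilon)$ on $I_1\cup\{w_0\}$ by a polynomial $p$. Then $|p(w)\xi_i|$ is less than $1$ on $K$ and greater than $1$ at the given point.

Define a continuous map $F:K\to Y$ by $F(w,\xi,\xi')=S(w,\xi+\xi')$ for $w\in\T$, and $F(w,0,0)=h(w)$ for $w\in\cD$. We check that $F$ is locally approximable at each $(w_0,\xi_0,\xi_0')\in K$. This is clear if $w_0\in\D$. If $w_0\in\T$, use a chart in $Y$ to expand $S(w,\cdot)$ in a power series about $\xi_0+\xi_0'$, for $w$ in a short closed arc about $w_0$. Truncate the series and approximate its coefficients on the arc by polynomials in $w$. This suffices if $(\xi_0,\xi_0')\neq0$, since near such a point $K$ lies over $\T$. If $(\xi_0,\xi'_0)=0$, we leave the constant term $h(w)$ unchanged, so that the approximants agree with $F$ where $w\in\D$.

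By Poletsky's theorem, the graph of $F$ has a Stein neighbourhood $\Omega$. Embed $\Omega$ as a closed submanifold of $\C^\nu$ by a map $\tau$, and take a holomorphic retraction onto $\tau(\Omega)$ from a neighbourhood $W$, so small that the retraction is a submersion. Let $\pi$ be the retraction followed by $\tau^{-1}$ and the projection to $Y$. Then set
\[
\tilde h(w)=\tau(w,0,0,h(w)),\qquad
\tilde S(w,\xi)=\tau\big(w,\chi_1(w)\xi,\chi_2(w)\xi,S(w,\xi)\big).\qedhere
\]
\end{proof}

Fix distinct points $p_1,\dots,p_n\in\D$. For maps of $(w,s,\zeta)\in\C^{n+2}$, we write $\partial_w,\partial_s,\partial_1,\dots,\partial_n$ for the partial derivatives.

\begin{lemma}\label{glue}
Let $h$ and $(S_w)$ be as in Proposition \ref{global}, and let $c>\int_\T V(S_w)\,d\lambda(w)$. There is a holomorphic map $G$ from a neighbourhood of $\cD{}^{n+2}$ into $Y$ with $G(w,0,0)=h(w)$ and the following properties, where $g=\psi\circ G$.
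\begin{enumerate}
\item The maps $G_w=G(w,\cdot)$, $w\in\T$, are admissible, and $\int_\T V(G_w)\,d\lambda(w)<c$.
\item At each point $(w,0,0)$, $w\in\cD$, the vectors $\partial_wg,\partial_1g,\dots,\partial_ng$ span the tangent space of $X$.
\item At $(p_i,0,0)$ they still span it when $\partial_ig$ is omitted, for $i=1,\dots,n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Property (1) of a family survives perturbations that are uniformly small on $\T\times D_r^{n+1}$ for some fixed $r>1$. This follows from the Cauchy estimates, the upper semicontinuity of $V$, and Fatou's lemma.

Lift $h$ and $(S_w)$ by Lemma \ref{lift}, with $r'>1$. On the product of $\T$ and a polydisc of radius slightly larger than $1$, approximate $\tilde S$ uniformly by a finite sum
\[
T(w,\xi)=\tilde h(w)+\sum_{\alpha\neq0}a_\alpha(w)\xi^\alpha,
\]
where the $a_\alpha$ are Laurent polynomials, so closely that the family $\pi\circ T(w,\cdot)$ satisfies (1). There is $r_0\in(0,1)$ such that $T(w,\xi)\in W$ for $r_0\leq|w|\leq1$ and $\|\xi\|\leq1$. For large integers $L$, the map $\tilde G(w,\xi)=T(w,w^L\xi)$ is holomorphic near $\cD{}^{n+2}$. As $L\to\infty$, it tends to $\tilde h(w)$ uniformly for $|w|\leq r_0$ and $\|\xi\|\leq1$. So we can fix $L$ such that $\tilde G(\cD{}^{n+2})\subset W$. By the rotation invariance of $V$, the map $\pi\circ\tilde G$ satisfies (1). Hence so does
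\[
G(w,s,\zeta)=\pi\big(\tilde G(w,s,\zeta)+A\zeta\big)
\]
for every small $\nu\times n$ matrix $A$.

At $(w,0,0)$ we have $\partial_wg=(\psi\circ h)'(w)\neq0$, and the $n\times n$ matrix $\partial g/\partial\zeta$ is an affine function of $A$. This function is surjective because $\psi\circ\pi$ is a submersion. So (3) fails only on a proper algebraic set of matrices $A$. Property (2) fails at $w$ when $\partial g/\partial\zeta$ modulo $\partial_wg$, which is an $(n-1)\times n$ matrix, does not have maximal rank. For fixed $w$ this is a condition of codimension $2$ on $A$, and it never holds if $n=1$. The bad pairs $(w,A)$ therefore lie in an analytic set of dimension at most $\nu n-1$, whose projection to the space of matrices has measure zero. Almost every small $A$ will do.
\end{proof}

\begin{proof}[Proof of Proposition \ref{global}]
Take $c$ and $G$ as in Lemma \ref{glue}. We must show that $u(h(0))\leq c$. Let $\mu_i(w)=(w-p_i)/(1-\overline p_iw)$. For integers $M\geq1$ and $N\geq2$, define $\Phi_{M,N}:\D^{n+1}\to Y$ by
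\[
\Phi_{M,N}(w,\zeta)=G\big(w,\,w^{MN},\,\mu_1(w)^N\zeta_1,\dots,\mu_n(w)^N\zeta_n\big).
\]
Note that $\Phi_{M,N}(0)=h(0)$.

We first show that for fixed $M$, this map is regular when $N$ is large. Let $q\in\D^{n+2}$ denote the argument of $G$ above. The image of $d(\psi\circ\Phi_{M,N})$ at $(w,\zeta)$ contains $\partial_ig(q)$ for each $i$ with $w\neq p_i$. Since the derivative of $\mu_i^N$ vanishes at $p_i$, it also contains
\[
\partial_wg(q)+\alpha\,\partial_sg(q),\qquad\text{where }\alpha=MNw^{MN-1}.
\]
Suppose the differential fails to be surjective at a point $(w_N,\zeta_N)$ for infinitely many $N$. Passing to a subsequence, we may assume that $w_N\to w_*$, that the corresponding points $q$ tend to $q_*\in\cD{}^{n+2}$, and that one of the following holds.

\begin{itemize}
\item[(a)] $|w_*|<1$. Then $\alpha\to0$ and $q_*=(w_*,0,0)$. This contradicts (3) if $w_*$ is one of the points $p_i$, and (2) otherwise.
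\item[(b)] $|w_*|=1$ and $N(1-|w_N|)\to\infty$. As $1-|\mu_i(w)|$ is comparable to $1-|w|$, we again have $q_*=(w_*,0,0)$. But $\partial_1g,\dots,\partial_ng$ span the tangent space there, since $G_{w_*}$ is admissible.
\item[(c)] $N(1-|w_N|)$ is bounded. Then $|w_*|=1$ and $\alpha\to\infty$. Dividing by $\alpha$, we see that $\partial_sg,\partial_1g,\dots,\partial_ng$ do not span the tangent space at $q_*$. But $G_{w_*}$ is regular on $\cD{}^{n+1}$.
\end{itemize}

So for each $M$ we can choose $N=N(M)$ such that $\Phi_M=\Phi_{M,N}$ is regular. Write $\ell=MN$. By hypothesis, $u_M(w)=E[\psi\circ\Phi_M](w,0)$ is subharmonic on $\D$, and $u(h(0))\leq u_M(0)$ by \eqref{mono}.

By (1), \eqref{decrease}, and monotone convergence, there is $\rho\in(0,1)$ with $\int_\T V_\rho(G_w)\,d\lambda(w)<c$. Since $v_{G_w}(\rho s)$ is upper semicontinuous in $(w,s)\in\T^2$, there is a continuous function $\chi:\T^2\to\R$ with
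\[
\chi(w,s)>v_{G_w}(\rho s),\qquad\int_{\T^2}\chi\,d\lambda\,d\lambda<c.
\]
We claim that for large $M$,
\begin{equation}\label{circle}
u_M(\rho^{1/\ell}w)<\chi(w,w^\ell),\qquad w\in\T.
\end{equation}
Otherwise, along a subsequence, \eqref{circle} fails at points $w_M\in\T$ with $w_M\to w_*$ and $w_M^\ell\to s_*$. On $\{\operatorname{Re}\tau<0\}\times\D^n$, which is biholomorphic to $\D^{n+1}$, consider the regular maps
\[
\Lambda_M(\tau,\zeta)=\Phi_M\big(w_Me^{\tau/\ell},\,\mu_1(w_M)^{-N}\zeta_1,\dots,\mu_n(w_M)^{-N}\zeta_n\big).
\]
Locally uniformly in $\tau$, we have $\mu_i(w_Me^{\tau/\ell})/\mu_i(w_M)=1+O(1/\ell)$. Since $N/\ell\to0$, the $N$th power of this quotient tends to $1$. Hence $\Lambda_M$ converges locally uniformly to $G_{w_*}(s_*e^\tau,\zeta)$, which is $G_{w_*}$ precomposed with a covering map onto $\D^*\times\D^n$. By \eqref{mono} and Lemma \ref{stable},
\[
\limsup u_M(\rho^{1/\ell}w_M)\leq\limsup E[\psi\circ\Lambda_M](\log\rho,0)\leq v_{G_{w_*}}(\rho s_*)<\chi(w_*,s_*).
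\]
This contradiction proves \eqref{circle}. Consequently, for large $M$,
\[
u(h(0))\leq u_M(0)\leq\int_\T\chi(w,w^\ell)\,d\lambda(w).
\]
As $\ell\to\infty$, the right-hand side tends to $\int_{\T^2}\chi\,d\lambda\,d\lambda<c$, as one sees by approximating $\chi$ by trigonometric polynomials.
\end{proof}

\section{Envelopes on punctured polydiscs}

It remains to prove Proposition \ref{local}. Lemma \ref{spray} readily gives a regular polydisc to which a given disc $f$ lifts. The difficulty is that $V$ only sees discs that avoid the hyperplane $s=0$. We will precompose one coordinate with a polynomial, so that $\psi\circ f$ acquires liftings on many sheets away from this hyperplane. The following lemma says that the centres of these liftings can be given harmonic measure close to $1$.

\begin{lemma}\label{poly}
Let $k\geq1$ be an integer and $\delta,\eta\in(0,1)$. There are a polynomial $\beta$ with $\beta(0)=0$, $\beta'(0)\neq0$, and $\beta(\D)\subset D_\delta$, numbers $\theta_1,\dots,\theta_m\in(0,\delta)$, and holomorphic maps $\sigma_j:D_{\theta_j}\to\D^*$ with $\beta\circ\sigma_j=\operatorname{id}$, such that the following holds. If $q\leq1$ is subharmonic on $\D$ and $q\leq0$ on each of the sets $\sigma_j(D_{\theta_j^{k+1}})$, then $q(0)\leq\eta$.
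\end{lemma}

\begin{proof}
Let $A_j=(k+1)(j+2)$. Since $\sum1/A_j$ diverges, there is $m$ with $\prod_{j=1}^m(1-\frac1{2A_j})\leq\eta$. Set $\rho_{m+1}=1$ and choose $\rho_m,\dots,\rho_1>0$, in this order, so small that
\[
\rho_j<\frac{\rho_{j+1}}4,\qquad
\rho_j<\delta\,8^{-m}\prod_{i>j}\rho_i,\qquad
\frac{\log\big(2\rho_j/\rho_j^{A_j}\big)}{\log\big(\frac12\rho_{j+1}/\rho_j^{A_j}\big)}\leq1-\frac1{2A_j}.
\]
This is possible because the last quotient tends to $1-1/A_j$ as $\rho_j\to0$. Let
\[
\beta(s)=\delta\,2^{-m}s\prod_{i=1}^m(s-\rho_i),\qquad\theta_j=\rho_j^{j+2}.
\]
Clearly $\beta$ has a simple zero at $0$, $\beta(\D)\subset D_\delta$, and $\theta_j<\delta$.

The disc $\Delta_j=\{|s-\rho_j|<\rho_j/2\}\subset\D^*$ contains exactly one zero of $\beta$. On its boundary, $|s(s-\rho_j)|\geq\rho_j^2/4$, and $|s-\rho_i|\geq\frac14\max\{\rho_i,\rho_j\}$ for $i\neq j$. Hence
\[
|\beta|\geq\delta\,8^{-m}\rho_j^{j+1}\prod_{i>j}\rho_i>\theta_j\qquad\text{on }\partial\Delta_j.
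\]
By Rouch\'e's theorem, $\beta$ takes each value in $D_{\theta_j}$ exactly once in $\Delta_j$. This defines $\sigma_j$. Since $|\beta(s)|\leq|s-\rho_j|$ on $\D$, the set $\sigma_j(D_{\theta_j^{k+1}})$ contains the disc about $\rho_j$ of radius $\theta_j^{k+1}=\rho_j^{A_j}$.

Let $M_j$ be the supremum of $\max\{q,0\}$ on $D_{\rho_j}$. Apply the three circles theorem with centre $\rho_j$ and radii $\rho_j^{A_j}<2\rho_j<\frac12\rho_{j+1}$. The middle disc contains $D_{\rho_j}$ and the largest lies in $D_{\rho_{j+1}}$, so $M_j\leq(1-\frac1{2A_j})M_{j+1}$. As $M_{m+1}\leq1$, we get $q(0)\leq M_1\leq\eta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{local}]
Let $f\in\A_Y$, $y=f(0)$, and $H(\psi\circ f)<c_0<c<+\infty$. We need an admissible polydisc $S$ with centre $y$ and $V(S)<c$.

Apply Lemma \ref{spray} to $n$ sections of $f^*TY$ that $d\psi$ takes to a frame of $(\psi\circ f)^*TX$. We get a holomorphic map $F:D_r\times D_\epsilon^n\to Y$, $r>1$, with $F(\cdot,0)=f$. Let $g=\psi\circ F$. After shrinking $r$ and $\epsilon$, the derivative $\partial g/\partial b$ is invertible at every point $(z,b)$. If $\psi\circ f$ is constant, then $S(s,\zeta)=F(0,\epsilon\zeta/2)$ will do, since the constant discs at the points $(s,0)$ show that $v_S<c_0$. So assume that $\psi\circ f$ is not constant.

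We first move the obvious lifting $z\mapsto(z,0)$ of $\psi\circ f$. By the implicit function theorem, there is a holomorphic map $a(z,t)$ from a neighbourhood of $\cD\times\{0\}$ in $\C^2$ into $D_\epsilon^n$ such that $a(z,0)=0$ and
\begin{equation}\label{slide}
g(z+t,a(z,t))=\psi(f(z)).
\end{equation}
Differentiating in $t$ gives
\begin{equation}\label{diff}
\frac{\partial g}{\partial z}(z,0)=-\frac{\partial g}{\partial b}(z,0)\,\frac{\partial a}{\partial t}(z,0).
\end{equation}
As $\psi\circ f$ is not constant, neither $a(0,\cdot)$ nor $\partial a/\partial t(\cdot,0)$ vanishes identically. Write $b=(b_1,b')$ and $a=(a_1,a')$. After a linear change of the variable $b$ and a shrinking of $\epsilon$, we may assume that neither $a_1(0,\cdot)$ nor $\partial a_1/\partial t(\cdot,0)$ vanishes identically. Let $k\geq1$ be the order of the zero of $a_1(0,\cdot)$ at $0$.

Next we find an upper bound that will not depend on the polynomial $\beta$. Let $Q=D_r\times D_\epsilon^{n-1}$, and define $g^{b_1}:Q\to X$ by $g^{b_1}(z,b')=g(z,b_1,b')$. Choose $r_1\in(0,1)$ such that $\partial a_1/\partial t(z,0)\neq0$ for $|z|=r_1$. By \eqref{diff}, $g^0$ is locally biholomorphic at the points $(z,0)$ with $|z|=r_1$. By Lemma \ref{stable} and compactness, there are $C_0>c_0$ and $\epsilon_1\in(0,\epsilon)$ with the following property. If $|z|=r_1$ and $\|b\|<\epsilon_1$, then $(z,b')$ lies in a polydisc $Q'\subset Q$ on which $g^{b_1}$ is a submersion, and
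\begin{equation}\label{bound}
E[g^{b_1}|Q'](z,b')\leq C_0.
\end{equation}

Choose $C,\kappa>0$ and $0<t_1<\min\{r_1,\,r-1,\,\epsilon_1/C\}$ such that $a$ is holomorphic near $\cD\times\overline D_{t_1}$ and
\[
\|a(z,t)\|\leq C|t|,\qquad|a_1(0,t)|\geq\kappa|t|^k,\qquad|z|\leq1,\ |t|\leq t_1.
\]
Then choose $\delta,\eta\in(0,1)$ with
\[
\delta<\min\{\epsilon_1,\,\kappa t_1^k,\,\kappa C^{-k}\},\qquad c_0+\eta(C_0-c_0)<c.
\]
Take $\beta$, $\theta_j$, and $\sigma_j$ from Lemma \ref{poly}. Let $\Sigma$ be the finite set of critical points of $\beta$ in $\D$, and let $\Omega=\D^*\setminus\Sigma$. Each $\sigma_j$ has values in $\Omega$. The map
\[
R:\D\times Q\to Y,\qquad R(s,z,b')=F(z,\beta(s),b'),
\]
is regular where $s\notin\Sigma$, so
\[
v=E[\psi\circ R\,|\,\Omega\times Q]
\]
is plurisubharmonic. By \eqref{mono} and \eqref{bound}, $v\leq C_0$ where $|z|=r_1$ and $\|b'\|<\epsilon_1$. By the maximum principle in $z$, $v\leq C_0$ on $\Omega\times Q_1$, where $Q_1=D_{r_1}\times D_{\epsilon_1}^{n-1}$. Hence $v|\Omega\times Q_1$ extends to a plurisubharmonic function $v\leq C_0$ on $\D\times Q_1$.

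We now show that $v(0)<c$. Since $\delta<\kappa t_1^k$, Rouch\'e's theorem shows that the curve
\[
\Gamma=\{(s,t)\in\D\times D_{t_1}\,;\,a_1(0,t)=\beta(s)\}
\]
is a $k$-sheeted branched covering of $\D$. Its only point over $s=0$ is $(0,0)$. Set
\[
q(s)=\max\{v(s,t,a'(0,t))\,;\,(s,t)\in\Gamma\},\qquad s\in\D.
\]
Then $q\leq C_0$ and $q(0)=v(0)$. Near any $s_0\in\D$, the substitution $s=s_0+x^{k!}$ makes the roots $t$ holomorphic functions of $x$, so $q(s_0+x^{k!})$ is subharmonic in $x$. It follows that $q$ is subharmonic.

Suppose $s\in\sigma_j(D_{\theta_j^{k+1}})$ and $(s,t)\in\Gamma$. Then
\[
\kappa|t|^k\leq|\beta(s)|<\theta_j^{k+1}<\kappa C^{-k}\theta_j^k,
\]
so $|a_1(z,t)|\leq C|t|<\theta_j$ for all $z\in\cD$. Therefore
\[
z\mapsto\big(\sigma_j(a_1(z,t)),\,z+t,\,a'(z,t)\big)
\]
is an analytic disc in $\Omega\times Q$. Its centre is $(s,t,a'(0,t))$, and by \eqref{slide} its image by $\psi\circ R$ is exactly $\psi\circ f$. Thus $q(s)<c_0$. Lemma \ref{poly}, applied to $(q-c_0)/(C_0-c_0)$, now gives
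\[
v(0)=q(0)\leq c_0+\eta(C_0-c_0)<c.
\]

Finally, we dispose of the critical points. Let $p:\D\to\D\setminus\Sigma$ be a universal covering map with $p(0)=0$, and let
\[
S_0(s,\zeta)=R(p(s),r\zeta_1,\epsilon\zeta_2,\dots,\epsilon\zeta_n).
\]
Then $S_0$ is regular on $\D^{n+1}$ and $S_0(0)=y$. The set $p^{-1}(\Omega)$ lies in $\D^*$, covers $\Omega$, and contains a punctured neighbourhood of $0$. On it, $v_{S_0}(s)\leq v(p(s),0)$ by \eqref{mono}. Since $v$ is upper semicontinuous at $0$, we get $V(S_0)<c$.

Arbitrarily close to the identity, there are linear automorphisms $T$ of $\C^{n+1}$ that map $\cD{}^{n+1}$ into $\D^{n+1}$ and take the hyperplane $s=0$ to one that does not contain the line $\ker d(\psi\circ S_0)(0)$. For such $T$, the map $S=S_0\circ T$ is admissible with centre $y$. By the upper semicontinuity of $V$, we can choose $T$ so that $V(S)<c$.
\end{proof}

This completes the proof of the Reduction Theorem.

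\section{$\omega$-plurisubharmonicity of envelopes}

The proof uses the hypothesis only near the centres of the discs, and it tolerates an exceptional set of measure zero. To make this precise, let $H$ be any disc functional on $X$, let $U\subset X$ be open, and let $Z\subset U$ have measure zero. For a submersion $\phi$ into $X$, say that $E[\phi]$ is \emph{plurisubharmonic over $(U,Z)$} if it agrees on $\phi^{-1}(U\setminus Z)$ with a plurisubharmonic function $\hat E[\phi]$ on $\phi^{-1}(U)$. This function is unique, since $\phi^{-1}(Z)$ has measure zero.

\begin{theorem}\label{localized}
If $E[\phi]$ is plurisubharmonic over $(U,Z)$ for every submersion $\phi:\D^{n+1}\to X$, then so is $E[\psi]$ for every submersion $\psi:Y\to X$.
\end{theorem}

\begin{proof}
By uniqueness and the cases of equality in \eqref{mono}, $\hat E[\phi]$ exists for every submersion $\phi$ from a manifold covered by $\D^n$ or $\D^{n+1}$. We repeat the proof of Theorem \ref{main} with $\hat E$ in place of $E$ for all such maps, keeping $u=E[\psi]$. Four points need attention.

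(i) If both $\phi$ and $\phi\circ\gamma$ are such submersions, then \eqref{mono} and its cases of equality hold for $\hat E$ over $U$, because they hold almost everywhere and both sides are plurisubharmonic. For the same reason, $\hat E[\phi|P']$ decreases to $\hat E[\phi]$ as the polydiscs $P'$ exhaust a polydisc $P$. So the proof of Lemma \ref{stable} applies to $\hat E$ at points $p\in\phi^{-1}(U)$.

(ii) We define $V(S)$ only when $\psi\circ S$ maps $\D\times\{0\}$ into $U$, and we add to the definition of admissibility that it maps $\cD\times\{0\}$ into $U$. This is an open condition. It is preserved by the deformations in Section 1 if $B\subset\psi^{-1}(U)$. The function $\tilde u$ is then defined and upper semicontinuous on $\psi^{-1}(U)$.

(iii) Proposition \ref{global} holds for discs $h$ in $\psi^{-1}(U)$ with $\psi(h(0))\notin Z$. Indeed, $g(w,s,0)\in U$ for $(w,s)$ near $(\cD\times\{0\})\cup(\T\times\cD)$. So if $N(M)$ is large enough, then $\psi\circ\Phi_M$ maps $\D\times\{0\}$ into $U$, and $u_M$ is defined and subharmonic on $\D$. The inequality $u(h(0))\leq u_M(0)$ holds because $\hat E=E$ over $\psi(h(0))$.

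(iv) Proposition \ref{local} holds at points $y$ with $\psi(y)\in U\setminus Z$. In its proof, take $r_1$ and $\epsilon_1$ so small that $g(\overline D_{r_1}\times D_{\epsilon_1}^n)\subset U$. The only points at which an envelope is estimated by exhibiting a disc lie over $\psi(y)$, and there $\hat E=E$.

We conclude that $\tilde u=u$ on $A=\psi^{-1}(U\setminus Z)$, and that $\tilde u$ satisfies the sub-mean value inequality on affine discs in $B$ with centre in $A$. The same inequality holds for the locally bounded functions $\max\{\tilde u,-j\}$, $j\geq1$. As $A$ has full measure, their mollifications are plurisubharmonic, so $\max\{\tilde u,-j\}$ agrees almost everywhere with a plurisubharmonic function $u_j$ on $\psi^{-1}(U)$. At a point of $A$, each of these two functions is the limit of its averages over small balls, so they agree there. The decreasing limit of the $u_j$ is plurisubharmonic and equals $u$ on $A$.
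\end{proof}

Now let $\omega$ be the difference of two closed positive $(1,1)$-currents on $X$, as in \cite{M2}. Locally $\omega=dd^c\varrho$, where $\varrho$ is the difference of plurisubharmonic potentials of the two currents. The set $\sing(\omega)$ where one of these potentials is $-\infty$ has measure zero. In this setting, an envelope is defined off $\sing(\omega)$ and extended by taking upper limits. It is \emph{$\omega$-plurisubharmonic} if its sum with each local potential $\varrho$ agrees off $\sing(\omega)$ with a plurisubharmonic function on the domain of $\varrho$.

\begin{corollary}
Let $H$ be a disc functional on an $n$-dimensional complex manifold $X$. If $E\phi^*H$ is $\phi^*\omega$-plurisubharmonic for every submersion $\phi:\D^{n+1}\to X$, then $EH$ is $\omega$-plurisubharmonic.
\end{corollary}

\begin{proof}
Let $\varrho$ be a local potential on an open set $U$, and let $Z=U\cap\sing(\omega)$. Set $H'(f)=H(f)+\varrho(f(0))$ if $f(0)\in U\setminus Z$, and $H'(f)=0$ otherwise. For every submersion $\phi$ into $X$, we have $E\phi^*H'=E\phi^*H+\varrho\circ\phi$ on $\phi^{-1}(U\setminus Z)$. Now apply Theorem \ref{localized} to $H'$.
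\end{proof}

\begin{thebibliography}{LSWZ}

\bibitem[BS]{BS} Bu, S. Q., and W. Schachermayer, \emph{Approximation of Jensen measures by image measures under holomorphic functions and applications}, Trans. Amer. Math. Soc. \textbf{331} (1992), 585--608.

\bibitem[DF1]{DF1} Drinovec Drnov\v sek, B., and F. Forstneri\v c, \emph{The Poletsky--Rosay theorem on singular complex spaces}, Indiana Univ. Math. J. \textbf{61} (2012), 1407--1423.

\bibitem[DF2]{DF2} \bysame, \emph{Disc functionals and Siciak--Zaharyuta extremal functions on singular varieties}, Ann. Polon. Math. \textbf{106} (2012), 171--191.

\bibitem[LS1]{LS1} L\'arusson, F., and R. Sigurdsson, \emph{Plurisubharmonic functions and analytic discs on manifolds}, J. reine angew. Math. \textbf{501} (1998), 1--39.

\bibitem[LS2]{LS2} \bysame, \emph{Plurisubharmonicity of envelopes of disc functionals on manifolds}, J. reine angew. Math. \textbf{555} (2003), 27--38; arXiv:math/0111251.

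\bibitem[LSWZ]{LSWZ} Li, Y., H. Sun, Z. Wang, and X. Zhou, \emph{Disc functionals and rational curves}, preprint (2026), arXiv:2611.30833.

\bibitem[M1]{M1} Magn\'usson, B. S., \emph{Extremal $\omega$-plurisubharmonic functions as envelopes of disc functionals}, Ark. Mat. \textbf{49} (2011), 383--399.

\bibitem[M2]{M2} \bysame, \emph{Extremal $\omega$-plurisubharmonic functions as envelopes of disc functionals: generalization and applications to the local theory}, Math. Scand. \textbf{111} (2012), 296--319.

\bibitem[P1]{P1} Poletsky, E. A., \emph{Plurisubharmonic functions as solutions of variational problems}, Several complex variables and complex geometry (Santa Cruz, CA, 1989), Proc. Sympos. Pure Math. 52, Part 1, Amer. Math. Soc., 1991, 163--171.

\bibitem[P2]{P2} \bysame, \emph{Stein neighborhoods of graphs of holomorphic mappings}, J. reine angew. Math. \textbf{684} (2013), 187--198; arXiv:1107.5034.

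\bibitem[R]{R} Rosay, J.-P., \emph{Poletsky theory of disks on holomorphic manifolds}, Indiana Univ. Math. J. \textbf{52} (2003), 157--169.

\bibitem[S]{S} Siu, Y.-T., \emph{Every Stein subvariety admits a Stein neighborhood}, Invent. Math. \textbf{38} (1976), 89--100.

\end{thebibliography}

\end{document}
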